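\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\swapnumbers
\theoremstyle{definition}
\newtheorem*{thmplain}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\setlist[enumerate,1]{label=(\alph*)}
\setlist[enumerate,2]{label=(\roman*)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bL}{\mathbf\Lambda}
\newcommand{\UN}{\mathrm{UN}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\HIw}{H^2_{\Sigma,\mathrm{Iw}}}
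\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\bid}{{\textstyle\bigcap}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\Cl}{Cl}

\title{On higher-rank universal norms in $p$-adic Lie extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the structure theorem of Bullach and Daoud for higher-rank universal norms from $\Z_p$-extensions to abelian $p$-adic Lie extensions of any dimension $d$, for every prime $p$ and without the weak Leopoldt conjecture. Codescent to the $n$-th layer has a kernel of size $O(p^{(d-2)n})$, and this exponent is optimal. We also determine when norm-coherent sequences are free over the equivariant Iwasawa algebra and when codescent is bijective at all layers. Below the top rank the answer is the same in all ranks prime to $p$, and we show that ranks divisible by $p$ can behave differently.
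\end{abstract}

\tableofcontents

\section{Introduction}

The special elements that link values of $L$-functions to arithmetic usually come in norm-compatible families, and so lie in modules of universal norms. For $\Z_p$-extensions the structure of these modules was determined by Kuz'min \cite{Ku} and Greither \cite{Gr}. Bullach and Daoud \cite{BD} extended this theory to exterior biduals, which is the setting of the higher-rank Euler systems of Burns and Sano \cite{BS}.

Many natural towers, such as the $p$-ramified ray class tower of a field with a complex place, have dimension greater than one. The proof in \cite{BD} does not apply to them, because it uses that $\Z_p$ has cohomological dimension one. In this article we find the form that the structure theorem takes in arbitrary dimension, and we describe when it holds without an error term.

\paragraph{Overview of results}
Let $p$ be a prime and $T$ a $p$-adic representation of a number field $K$ with coefficients in the ring of integers $\cR$ of a $p$-adic field $\cQ$. Let $L_\infty|K$ be an abelian extension with group $\cG=\Gamma\times G$, where $\Gamma\cong\Z_p^d$ and $G$ is finite. Put $\Lambda=\cR[[\Gamma]]$ and $\bL=\cR[[\cG]]$. A \emph{layer} is a finite Galois extension $F$ of $K$ in $L_\infty$. We write $\cG_F=\Gal(F|K)$ and $\Gamma^F=\Gal(L_\infty|F)$, and replace the index $F$ by $n$ when $\Gamma^F=\Gamma^{p^n}$. The modules of norm-coherent sequences and of universal norms of rank $r$ are related by a surjective codescent map
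\[
\pi^r_F\colon(\NS^r)_{\Gamma^F}\longrightarrow\UN^r_F .
\]
As in \cite{BD}, they are formed from cohomology that has been made torsion-free by an auxiliary set of places $\Sigma$.

For $d=1$ and odd $p$, and assuming the weak Leopoldt conjecture and conditions on the splitting of places, \cite[Thm.~3.8]{BD} states that $\NS^r$ is $\Lambda$-free, that $\pi^r_n$ is bijective, and that $\UN^r_n$ has finite index in the $r$-th exterior bidual of $\UN^1_n$. Our first result needs none of these assumptions. Here $h_\theta$ is the rank of the $\theta$-part of $\NS^1$ for a character $\theta$ of $G$, and $\rho_r=\sum_\theta\binom{h_\theta}{r}$.

\begin{thmplain}[Thm.~\ref{structure}]
For every $r\geq1$ one has $\cQ\otimes\UN^r_F=\ext^r_{\cQ[\cG_F]}(\cQ\otimes\UN^1_F)$. The rank of $\ker\pi^r_n$ and the length of its torsion submodule are $O(p^{(d-2)n})$, and for large $n$
\[
\rank_\cR\UN^r_n=\rho_r\,p^{dn}-f_r(p^n)
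\]
with $f_r\in\Z[t]$ of degree at most $d-2$. If $d=1$, then $\NS^r$ is $\Lambda$-free and every $\pi^r_n$ is bijective.
\end{thmplain}

For $r=1$ the same exponent appears in non-abelian $p$-adic Lie extensions (Theorem \ref{nonabelian}).

Next we ask when the error term vanishes, and when $\NS^r$ is free over $\bL$ and not only over $\Lambda$. For this overview suppose that $p$ is odd and that all $h_\theta$ have the same value $h$, as they do in \cite{BD}. We write $\HIw$ for the second Iwasawa cohomology group.

\begin{thmplain}[Thm.~\ref{rigidity}]
Let $1\leq r<h$, and assume that $p\nmid r$ or $p\nmid|G|$. Then $\NS^r$ is $\bL$-free if and only if $\HIw$ has projective dimension at most two. Moreover, the following are equivalent: every $\pi^r_F$ is bijective; every $\UN^r_F$ is $\cR[\cG_F]$-free; every $H_2(\Gamma^F,\HIw)$ vanishes.
\end{thmplain}

Freeness in the remaining ranks is governed by a divisor class (Theorem \ref{rigidity}\,(a) and Proposition \ref{top}). Finally, unconditional examples show that these results are sharp.

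\begin{thmplain}[Thms.~\ref{units}, \ref{exception} and \ref{twovariable}]
Let $p$ be odd.
\begin{enumerate}
\item For every $d\geq2$ there is a $\Z_p^d$-extension in which, for $T=\Z_p(1)$, the polynomial $f_r$ has degree exactly $d-2$ for all $1\leq r\leq h$.
\item For every $h\geq1$ there is an example with $K=\Q$ and $d=1$ in which $\NS^r$, for $1\leq r\leq h$, is $\bL$-free exactly when $p\mid r$.
\item For $d=2$, even $\NS^h$ need not be $\Lambda$-free.
\end{enumerate}
\end{thmplain}

All proofs start from the observation that the exterior biduals at all layers are modules of alternating forms on a single $\bL$-module.

\section{Preliminaries on alternating forms}

In this section rings are commutative and Noetherian, and modules are finitely generated.

\subsection{Free summands}

For an $R$-module $X$ and $r\geq1$ we put $X^*=\Hom_R(X,R)$ and $N^r(X)=(\ext^r_RX)^*$. The $r$-th exterior bidual of a module $M$ is $\bid^r_RM=N^r(M^*)$.

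Suppose that $R$ is reduced, with total ring of fractions $Q(R)$. We write $X_\tf$ for the image of $X$ in $Q(R)\otimes X$, and say that $X$ has rank $h$ if $Q(R)\otimes X$ is free of rank $h$. We identify $Q(R)\otimes N^r(X)$ with $Q(R)\otimes\ext^rX^*$ by
\[
(f_1\wedge\dots\wedge f_r)(x_1\wedge\dots\wedge x_r)=\det(f_i(x_j)).
\]

\begin{lem}\label{summand}
Let $R$ be local with residue field $\kappa$, and write $X=R^u\oplus X'$, where $X'$ has no non-zero free direct summand. The image of $N^r(X)$ in $\Hom_R(\ext^rX,\kappa)$ is $\ext^r_\kappa\Hom_R(X/X',\kappa)$. In particular, it has dimension $\binom ur$.
\end{lem}

\begin{proof}
A linear form on $X'$ is not surjective, so it takes values in the maximal ideal. This applies to $x\mapsto\phi(x\wedge x_2\wedge\dots\wedge x_r)$ for any $\phi\in N^r(X)$ and $x_i\in X$. Hence the reduction of $\phi$ factors through $\ext^r(X/X')$. Conversely, every $\kappa$-valued form on this free module lifts to $R$.
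\end{proof}

\begin{lem}\label{dimone}
Let $R$ be a reduced local Gorenstein ring of dimension at most one, and let $X$ have rank $h$. If $N^r(X)$ is free for some $1\leq r\leq h$, then $X_\tf$ is free.
\end{lem}

\begin{proof}
Torsion-free $R$-modules are reflexive \cite[Thm.~6.2]{Ba}. So $(\ext^rX)_\tf\cong N^r(X)^*$ is free of rank $\binom hr$, and is a direct summand of $\ext^rX$. Lemma \ref{summand} gives $\binom ur=\binom hr$. Hence $u=h$ and $X'$ is torsion.
\end{proof}

\subsection{Divisor classes}\label{divisors}

For the rest of this section let $R=\cO[[t_1,\dots,t_d]][P]$, where $\cO$ is the ring of integers of a $p$-adic field, with residue field $\kappa$, and $P$ is a finite abelian $p$-group. This is a reduced complete local Gorenstein ring. Exactly one of its height-one primes contains $p$. We call it $\fs$, and put $\Omega=R/\fs=\kappa[[t_1,\dots,t_d]]$. The normalisation $\widetilde R$ is a product of power series rings over totally ramified extensions of $\cO$, and $|P|\widetilde R\subseteq R$.

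A reflexive fractional ideal is determined by its localisations at height-one primes. We call it \emph{divisorial} if these are all free of rank one. Divisorial ideals form a group under $(J,J')\mapsto(JJ')^{**}$. We write $J^{(m)}$ for the $m$-th power in this group, and $\Cl(R)$ for its quotient by the principal ideals.

\begin{lem}\label{torsion}
Every element of finite order in $\Cl(R)$ has $p$-power order. If $P=1$, then $\Cl(R)=0$.
\end{lem}

\begin{proof}
The factors of $\widetilde R$ are factorial. This proves the second claim. It also allows us to scale a divisorial ideal $J$ so that $J\widetilde R_\fp=\widetilde R_\fp$ for every height-one prime $\fp$ of $R$. Then $J_\fp=R_\fp$ for $\fp\neq\fs$, and $J_\fs=xR_\fs$ with $x\in\widetilde R_\fs^\times$. Suppose that $J^{(m)}=aR$. Then $a\in\widetilde R^\times$ and $x^m\in aR_\fs^\times$.

The quotient of $\widetilde R_\fs$ by its radical $\mathfrak r$ is a product of copies of $Q(\Omega)$. In it, $R_\fs^\times$ maps onto the diagonal $Q(\Omega)^\times$ and $\widetilde R^\times$ maps onto $\prod\Omega^\times$. Multiplying $x$ by a unit of $R_\fs$, we may assume that the first coordinate of its image $\bar x$ is $1$. Then $\bar x^m\in\prod\Omega^\times$, and so $\bar x\in\prod\Omega^\times$ because $\Omega$ is normal. After scaling $J$ by a unit of $\widetilde R$ we thus have $x\in1+\mathfrak r$. For large $j$ we get
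\[
x^{p^j}\in1+\mathfrak r^{j+1}\subseteq1+p|P|\widetilde R_\fs\subseteq R_\fs^\times,
\]
and therefore $J^{(p^j)}=R$.
\end{proof}

\subsection{A freeness criterion}

The method used below to extend a torsor is due to Colliot-Th\'el\`ene and Sansuc \cite[\S6]{CTS}.

\begin{prop}\label{criterion}
Let $X$ be an $R$-module of rank $h\geq1$.
\begin{enumerate}
\item If $X^*\cong J^{\oplus h}$ with $J$ divisorial, then $N^r(X)\cong(J^{(r)})^{\oplus\binom hr}$ for all $r\geq 1$.
\item If $N^r(X)$ is free for some $1\leq r<h$, then $X^*\cong J^{\oplus h}$ for a divisorial ideal $J$ such that $J^{(r)}$ is principal.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U\subseteq\Spec R$ be the open set on which $X_\tf$ is locally free, and let $\mathcal E$ be the vector bundle on $U$ defined by $X^*$. In both cases Lemma \ref{dimone} shows that $U$ contains all primes of height at most one. As $R$ is Cohen--Macaulay, the dual of any module equals its module of sections over $U$. Hence
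\[
H^0(U,\cO_U)=R,\qquad H^0(U,\ext^r\mathcal E)=N^r(X).
\]
This gives (a).

For (b), put $m=\binom hr$. We claim that $\ext^r\colon\GL_h\to\GL_m$ has scheme-theoretic kernel $\mu_r$. Let $g$ be an invertible matrix over any ring with $\ext^rg=1$. For each $r$-element set $I$ of indices, $g$ preserves
\[
\{v:v\wedge\ext_{i\in I}e_i=0\}=\langle e_i:i\in I\rangle.
\]
Since $r<h$, taking intersections shows that $g$ is diagonal. Comparing two sets $I$ that differ in one element shows that $g$ is scalar, and the claim follows.

The reductive group scheme $\mathbf H=\GL_h/\mu_r$ over $R$ therefore has a monomorphism to $\GL_m$. Such a monomorphism is a closed immersion \cite[Exp.~XVI, Cor.~1.5]{SGA}, and the quotient of $\GL_m$ by a closed reductive subgroup is an affine scheme \cite[\S9.4 and Cor.~9.7.7]{Al}.

Let $\mathcal P$ be the $\mathbf H$-torsor on $U$ induced by the frame bundle of $\mathcal E$. Since $\ext^r\mathcal E$ is trivial, $\mathcal P$ is the pull-back of $\GL_m\to\GL_m/\mathbf H$ along a morphism $U\to\GL_m/\mathbf H$. The target is affine and $H^0(U,\cO_U)=R$, so this morphism extends to $\Spec R$, and so does $\mathcal P$. The extended torsor has a point over the finite residue field by Lang's theorem, and is then trivial by Hensel's lemma. The exact sequence of pointed sets
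\[
H^1_{\mathrm{fppf}}(U,\mu_r)\to H^1_{\mathrm{fppf}}(U,\GL_h)\to H^1_{\mathrm{fppf}}(U,\mathbf H)
\]
now shows that $\mathcal E\cong\mathcal L^{\oplus h}$ for a line bundle $\mathcal L$ with $\mathcal L^{\otimes r}\cong\cO_U$. The module $J=H^0(U,\mathcal L)$ satisfies $X^*\cong J^{\oplus h}$. It is thus isomorphic to a divisorial ideal, and $J^{(r)}\cong H^0(U,\mathcal L^{\otimes r})\cong R$.
\end{proof}

\section{Higher-rank universal norms in several variables}

\subsection{The set-up}

We use the notation of the introduction, with $p$ any prime and $d\geq1$. The representation $T$ is free of finite rank over $\cR$, and $W=T\otimes_\cR\cQ/\cR$. Let $S$ be a finite set of places of $K$ that contains the archimedean and $p$-adic places, and outside which $T$ and $L_\infty$ are unramified. Let $\Sigma$ be a finite set of places disjoint from $S$.

For a layer $F$, the groups $H^i_\Sigma(F,-)$ are the cohomology groups of the mapping fibre of
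\[
\mathrm R\Gamma(\cO_{F,S},-)\to\bigoplus_{w\mid v\in\Sigma}\mathrm R\Gamma(\kappa_w,-),
\]
where $\kappa_w$ is the residue field at $w$. Equivalently, they are the \'etale cohomology groups of the extension by zero across $\Sigma$. We put $\HIw=\varprojlim_FH^2_\Sigma(F,T)$. Our only standing assumption is the following.

\begin{hyp}\label{hyp}
For every layer $F$ one has $H^0_\Sigma(F,W)=0$.
\end{hyp}

This says that $H^0_\Sigma(F,T)=0$ and that $H^1_\Sigma(F,T)$ is torsion-free, which are conditions (1) and (3) of \cite[Hyp.~3.1]{BD}. It holds whenever $\Sigma\neq\varnothing$.

The next lemma is a standard form of duality (compare \cite{Ja,Va}). It also holds for non-abelian $\cG$, with $X$ a right module.

\begin{lem}\label{represent}
There is a finitely generated $\bL$-module $X$ with isomorphisms
\[
H^1_\Sigma(F,T)\cong\Hom_\bL(X,\cR[\cG_F])
\]
under which corestriction corresponds to the projection of group rings. If $p$ is odd or $K$ is totally imaginary, one can take $X=\coker(\psi^*)$ for a map $\psi\colon\Pi\to\Pi'$ of finitely generated projective modules with cokernel $\HIw$.
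\end{lem}

\begin{proof}
Let $X=\Hom_\cR(\varinjlim_FH^1_\Sigma(F,W),\cQ/\cR)$, with $(xg)(y)=x(gy)$. By Hypothesis \ref{hyp} and inflation-restriction, $X_{\Gamma^F}$ is dual to $H^1_\Sigma(F,W)$. Hence $X$ is finitely generated by Nakayama's lemma, and
\[
H^1_\Sigma(F,T)=\varprojlim_mH^1_\Sigma(F,W)[p^m]=\Hom_\cR(X_{\Gamma^F},\cR).
\]
We send a form $f$ to $x\mapsto\sum_{g\in\cG_F}f(xg)g^{-1}$. For $F\subseteq F'$, restriction is the inclusion of the spaces of forms, and $\mathrm{res}\circ\mathrm{cores}=\sum_{g\in\Gal(F'|F)}g$. This gives the compatibility with corestriction.

Now let $p$ be odd or $K$ totally imaginary. Put $\TT=\bL\otimes_\cR T$, where the Galois group acts on $\bL$ through the inverse of the tautological character. By \cite[Prop.~1.6.5]{FK}, the complex $\mathrm R\Gamma_\Sigma(K,\TT)$ is perfect and its formation commutes with base change. Its base change to $\cR[\cG_F]$ is $\mathrm R\Gamma_\Sigma(F,T)$, compatibly with corestriction. Modulo the radical of $\bL$ it has cohomology only in degrees one and two, by Hypothesis \ref{hyp} and because the cohomological dimension is at most two. It is therefore represented by a map $\psi$ as stated, and $H^1_\Sigma(F,T)=\ker(\cR[\cG_F]\otimes\psi)=\Hom_\bL(\coker\psi^*,\cR[\cG_F])$.
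\end{proof}

We fix such an $X$, making the second choice whenever it is available. Let $A=\cR[\cG_F]$. Duals over $A$ agree with duals over $\cR$, so $X\otimes_\bL A\to H^1_\Sigma(F,T)^*$ is surjective with finite kernel. The same then holds for its exterior powers, and we obtain
\begin{equation}\label{forms}
\bid^r_{A}H^1_\Sigma(F,T)=\Hom_\bL(\ext^r_\bL X,A).
\end{equation}
Determinants commute with ring maps. Hence the map induced by corestriction on $\cQ\otimes\ext^rH^1_\Sigma(-,T)$ is, in terms of \eqref{forms}, composition with the projection of group rings. In particular it preserves exterior biduals, and its restriction $\mathrm{cores}^r_{F'|F}$ to them is the map used in \cite{BD}.

\begin{defn}
The modules of \emph{norm-coherent sequences} and of \emph{universal norms} of rank $r\geq1$ are
\[
\NS^r=\varprojlim_F\bid^r_{\cR[\cG_F]}H^1_\Sigma(F,T),\qquad
\UN^r_F=\bigcap_{F'\supseteq F}\operatorname{im}(\mathrm{cores}^r_{F'|F}).
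\]
\end{defn}

By \eqref{forms} we have $\NS^r=N^r(X)$, and by compactness $\UN^r_F$ is the image of $\NS^r$ (see \cite[Lem.~3.10]{BD}). Dualising a finite projective presentation of $\ext^rX$ gives an exact sequence
\begin{equation}\label{transpose}
0\to\NS^r\to\Pi_r\to\Pi'_r\to Z_r\to0,
\end{equation}
which defines $Z_r$. If $p$ is odd or $K$ is totally imaginary, we take $Z_1=\HIw$. The module \eqref{forms} embeds in $(\Pi_r)_{\Gamma^F}$. Dimension shifting in \eqref{transpose} therefore yields
\begin{equation}\label{kernel}
\ker\pi^r_F\cong H_2(\Gamma^F,Z_r),\qquad H_i(\Gamma^F,\NS^r)\cong H_{i+2}(\Gamma^F,Z_r)\quad(i\geq1).
\end{equation}

\subsection{The structure of universal norms}

For a character $\theta$ of $G$, let $h_\theta$ be the rank of $\NS^1\otimes_{\cR[G]}\cR[\theta]$ over $\cR[\theta][[\Gamma]]$. It is also the rank of the $\theta$-part of $X$, so $\NS^r$ has $\Lambda$-rank $\rho_r=\sum_\theta\binom{h_\theta}r$.

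\begin{thm}\label{structure}
Let $r\geq1$.
\begin{enumerate}
\item For every layer $F$ one has $\cQ\otimes\UN^r_F=\ext^r_{\cQ[\cG_F]}(\cQ\otimes\UN^1_F)$.
\item The $\cR$-rank of $\ker\pi^r_n$ and the length of its torsion submodule are $O(p^{(d-2)n})$.
\item There is $f_r\in\Z[t]$ of degree at most $d-2$ such that $\rank_\cR\UN^r_n=\rho_rp^{dn}-f_r(p^n)$ for all large $n$.
\item If $d=1$, then $\NS^r$ is $\Lambda$-free of rank $\rho_r$ and every $\pi^r_n$ is bijective. Moreover, there is an exact sequence with finite last term
\[
0\to\UN^r_n\to\bid^r_{\cR[\cG_n]}\UN^1_n\to\Ext^1_\bL\big(\ext^r(\NS^1)^*,\bL\big)^{\Gamma^n}\to0.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{nonabelian}
Let $\cG$ be any compact $p$-adic Lie group of dimension $d\geq 1$, and let $\Gamma$ be an open normal uniform subgroup. Then $\ker\pi^1_n$ is generated over $\cR$ by $O(p^{(d-2)n})$ elements, and
\[
\rank_\cR\UN^1_n=\rank_\Lambda(\NS^1)\,p^{dn}+O(p^{(d-2)n}).
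\]
\end{thm}

\begin{rk}\leavevmode
\begin{enumerate}
\item Under the assumptions of \cite{BD}, every $h_\theta$ equals the basic rank $r_T$ defined there. Thus Theorem \ref{structure}\,(d) contains \cite[Thm.~3.8]{BD}.
\item For $r=1$, the isomorphisms \eqref{kernel} are a familiar consequence of the descent spectral sequence. Kato \cite{Ka} studied the universal norms of $p$-units at a fixed layer of a Kummer tower. Lim \cite{Li} gave conditions under which the higher homology of Iwasawa cohomology is torsion, and Vauclair \cite{Va} developed a general formalism for codescent. Harris's estimate \cite{Ha} for the rank of the coinvariants of a general Iwasawa module has the error term $O(p^{(d-1)n})$.
\item Exterior biduals require commutative group rings, and we prove nothing about $r>1$ for non-abelian $\cG$.
\end{enumerate}
\end{rk}

\begin{proof}[Proof of Theorems \ref{structure} and \ref{nonabelian}]
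For a character $\chi$ of $\cG$ of finite order, let $\fp_\chi$ be the kernel of $\chi\colon\bL\to\overline\cQ$. Let $u_\chi$ be the largest rank of a free direct summand of $X_{\fp_\chi}$. If $\chi$ factors through $\cG_F$, then $\cR[\cG_F]_{\fp_\chi}$ is the residue field of $\fp_\chi$. So $(\UN^r_F)_{\fp_\chi}$ is the image described in Lemma \ref{summand}. This proves (a). It also shows that $u_\chi$ is the multiplicity of $\chi$ in $\overline\cQ\otimes\UN^1_F$, and that
\begin{equation}\label{rankformula}
\rank_\cR\UN^r_F=\sum_{\chi\in\widehat{\cG}_F}\binom{u_\chi}{r},\qquad u_\chi\leq h_{\chi|_G}.
\end{equation}

Part (b) follows from \eqref{kernel} and Lemma \ref{growth}.

A finite free resolution over $\Lambda$ gives $\sum_i(-1)^i\rank_\cR H_i(\Gamma^n,\NS^r)=\rho_rp^{dn}$. By \eqref{kernel} and Lemma \ref{growth}\,(a) we get
\[
\rank_\cR\UN^r_n=\rho_rp^{dn}-\sum_{i\geq2}(-1)^i\rank_\cR H_i(\Gamma^n,Z_r)=\rho_rp^{dn}+O(p^{(d-2)n}).
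\]
For $r=1$ neither this computation nor \eqref{kernel} uses commutativity. Together with Lemma \ref{growth}\,(a), they prove Theorem \ref{nonabelian}.

For (c), it remains to see that \eqref{rankformula} is eventually an integral polynomial in $p^n$. If the $x_j$ generate $X$ and the $\phi_i$ generate $X^*$, then $u_\chi$ is the rank of the matrix $(\chi(\phi_i(x_j)))$. For fixed $\chi|_G$ and $s$, the condition $u_\chi<s$ is thus the vanishing of finitely many power series at $\chi|_\Gamma$. By Monsky's theorem \cite[Thm.~2.6]{Mo}, the finite-order characters of $\Gamma$ at which a power series vanishes form a finite union of cosets of groups $(\Gamma/\Delta)^\wedge$, with $\Delta$ closed in $\Gamma$. An intersection of two such cosets is empty or again such a coset. For large $n$, such a coset contains $|\Gamma/\Delta\Gamma^n|=cp^{en}$ characters trivial on $\Gamma^n$, with fixed integers $c$ and $e$. Inclusion-exclusion now proves (c).

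Finally, let $d=1$. Then $\Lambda$ is regular of dimension two, so $\NS^r$ is $\Lambda$-free by \eqref{transpose}. Also $H_2(\Gamma^n,-)=0$, so $\pi^r_n$ is bijective. Put $Y=(\NS^1)^*=X^{**}$ and $A=\cR[\cG_n]=\bL/(\gamma_n-1)$, where $\gamma_n$ generates $\Gamma^n$. The map $X\to Y$ has torsion kernel and is surjective at primes of height at most one, so $N^r(Y)=N^r(X)$. Since $Y$ is $\Lambda$-free, $\Ext^1_\bL(Y,\bL)=0$, and so $\Hom_\bL(Y,A)=\NS^1\otimes A=\UN^1_n$. As in \eqref{forms} it follows that $\bid^r_A\UN^1_n=\Hom_\bL(\ext^rY,A)$. Applying $\Hom_\bL(\ext^rY,-)$ to $0\to\bL\to\bL\to A\to0$ gives the sequence in (d). Its last term is finite by (a).
\end{proof}

\subsection{Freeness and exact codescent}

The ring $\bL$ is a finite product of rings as in \S\ref{divisors}, and we define divisorial ideals factor by factor. In this subsection we assume that all $h_\theta$ have the same value $h\geq1$. Little is lost by this: the proofs apply to each local factor separately, and $h_\theta$ must be constant on any factor over which $\NS^r$ is free and non-zero.

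\begin{thm}\label{rigidity}
Let $1\leq r<h$.
\begin{enumerate}
\item $\NS^r$ is $\bL$-free if and only if $\NS^1\cong J^{\oplus h}$ for a divisorial ideal $J$ with $J^{(r)}$ principal.
\item Assume that $p\nmid r$ or $p\nmid|G|$. Then $\NS^r$ is $\bL$-free if and only if $\NS^1$ is, and this holds if and only if $Z_1$ has projective dimension at most two over $\bL$.
\item Under the assumption of (b), the following are equivalent:
\begin{enumerate}
\item $\pi^r_F$ is bijective for every layer $F$;
\item $\UN^r_F$ is $\cR[\cG_F]$-free for every layer $F$;
\item $H_2(\Gamma^F,Z_1)=0$ for every layer $F$.
\end{enumerate}
If they hold, then $\NS^j=\ext^j\NS^1$ and $\UN^j_F=\ext^j\UN^1_F$ are free of rank $\binom hj$ for all $j\geq1$ and all $F$.
\item If $p\nmid|G|$, then for each single $n$ the map $\pi^r_n$ is bijective if and only if $H_2(\Gamma^n,Z_1)=0$. In this case $\NS^r$ is $\bL$-free.
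\end{enumerate}
\end{thm}

\begin{rk}
For $d=1$ and $p\nmid|G|$, freeness over $\bL$ was observed in \cite[Rem.~3.9\,(b)]{BD}. No criterion is given there when $p$ divides $|G|$. The assumption in (b) and (c) cannot be dropped, by Theorem \ref{exception}.
\end{rk}

We first treat one layer at a time. Here the top rank is allowed.

\begin{lem}\label{layer}
Let $1\leq r\leq h$ and let $F$ be a layer.
\begin{enumerate}
\item $H_2(\Gamma^F,Z_1)$ is finite if and only if $u_\chi=h$ for all $\chi\in\widehat\cG_F$.
\item If $\NS^r$ is $\cR[[\Gamma^F]]$-free and $H_2(\Gamma^F,Z_1)$ is finite, then $\pi^r_F$ is bijective. The converse holds if $\Gamma^F$ is a pro-$p$ group.
\end{enumerate}
\end{lem}

\begin{proof}
The multiplicity of $\chi$ in $\overline\cQ\otimes(\NS^1)_{\Gamma^F}$ is the minimal number of generators of $\NS^1_{\fp_\chi}$, which is at least $h$. If $\ker\pi^1_F$ is finite, it follows that $u_\chi=h$. Conversely, if $u_\chi=h$, then $X_{\fp_\chi}$ is the sum of a free and a torsion module. So $\NS^1_{\fp_\chi}$ is free and the multiplicity is $h$. This proves (a).

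Put $m=[F:K]\binom hr$. By \eqref{rankformula} and (a), the module $\UN^r_F$ is $\cR$-free of rank at most $m$, with equality exactly when $H_2(\Gamma^F,Z_1)$ is finite. Under the two conditions in (b), $\pi^r_F$ is thus a surjection between free $\cR$-modules of rank $m$.

Conversely, let $\pi^r_F$ be bijective and $\Gamma^F$ pro-$p$. By Nakayama's lemma, $\NS^r$ is generated over $\cR[[\Gamma^F]]$ by $\rank_\cR\UN^r_F\leq m$ elements. As it has rank $m$ over this ring, it is free and $\rank_\cR\UN^r_F=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Part (a) is Proposition \ref{criterion}. Under the assumption of (b), Lemma \ref{torsion} shows that $J^{(r)}$ is principal only if $J$ is. This gives the first equivalence in (b). The second follows from \eqref{transpose}, since projective $\bL$-modules of constant rank are free.

A $\bL$-module is projective if and only if it is free over the completed group ring of the Sylow pro-$p$ subgroup of $\cG$. By Lemma \ref{layer}, condition (i) is therefore equivalent to
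\[
(*)_r\qquad\NS^r\text{ is $\bL$-free and $u_\chi=h$ for every $\chi$ of finite order.}
\]
In particular (i) implies (ii). By \eqref{kernel}, condition (iii) is condition (i) for $r=1$, and $(*)_r$ is equivalent to $(*)_1$ by (b). So (i) and (iii) are equivalent. The last assertion of (c) holds because $(*)_1$ implies $(*)_j$ for all $j\leq h$, with $\NS^j=\ext^j\NS^1$ by the proof of Proposition \ref{criterion}\,(a).

Assume (ii). Looking at the trivial character, we see that all $\UN^r_F$ have the same rank over their group rings. For $F\subseteq F'$ the surjection $(\UN^r_{F'})_{\Gamma^F}\to\UN^r_F$ is then bijective. Now $\NS^r=\varprojlim\UN^r_{F'}$, and coinvariants commute with inverse limits of compact modules. This gives (i).

If $p\nmid|G|$, then $\bL$ is regular. So $\NS^r$ is free over $\cR[[\Gamma^n]]$ if and only if it is maximal Cohen--Macaulay, that is, $\bL$-free. By (b) and Lemma \ref{layer}, the map $\pi^r_n$ is then bijective if and only if $\pi^1_n$ is. This proves (d).
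\end{proof}

In the top rank, $\NS^h$ is reflexive of rank one, hence free if $p\nmid|G|$. In general we have the following. Its first assertion is essentially \cite[Lem.~2.7\,(d)]{BD}.

\begin{prop}\label{top}
Assume that $p$ is odd or $K$ is totally imaginary, and that $\HIw$ is $\Lambda$-torsion. Put $I=\Fitt^0_\bL(\HIw)^{**}$. Then $\NS^h\cong I^{-1}$. This module is $\bL$-free if and only if $I$ is principal. It is $\Lambda$-free if and only if $\bL/I$ is zero or Cohen--Macaulay.
\end{prop}

\begin{proof}
We work over one local factor. There $\Pi'$ is free of some rank $e$, and $\Pi$ is free of rank $e+h$. Let $\psi_1,\dots,\psi_e\in\Pi^*$ be the coordinates of $\psi$, and define $\eta\in N^h(\Pi^*)$ by
\[
\eta(x_1\wedge\dots\wedge x_h)=\det(\psi_1,\dots,\psi_e,x_1,\dots,x_h).
\]
This form factors through $\ext^hX$ and is a basis of $Q(\bL)\otimes N^h(X)$. Its values generate the ideal of $e\times e$ minors of $\psi$, which is $\Fitt^0_\bL(\HIw)$. Hence $N^h(X)=I^{-1}\eta$.

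Duals over $\bL$ agree with duals over $\Lambda$, so $I^{-1}$ is free over either ring if and only if $I$ is. If $\bL/I$ is non-zero, it has dimension $d$. By the Auslander--Buchsbaum formula it is Cohen--Macaulay exactly when its projective dimension over $\Lambda$ is one, that is, when $I$ is $\Lambda$-free.
\end{proof}

\section{Applications to arithmetic}

From now on $p$ is odd.

\subsection{Universal norms of $p$-units}

Let $K$ be a field of degree $2h$ in which $p$ splits completely and which contains an imaginary quadratic field $E$. Let $L_\infty|K$ be a $\Z_p^d$-extension that contains the $\Z_p^2$-extension $\widetilde E$ of $E$. Since $K$ has at least $h+1$ independent $\Z_p$-extensions, such towers exist for every $d\geq2$. Take $T=\Z_p(1)$, let $S$ consist of the archimedean and $p$-adic places, and let $\Sigma=\varnothing$. Hypothesis \ref{hyp} holds because $\mu_p\not\subseteq L_\infty$, and $H^1_\Sigma(F,T)=\Z_p\otimes\cO_{F,S}^\times$. We write $\cG_v$ for the decomposition group of a place $v$.

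\begin{thm}\label{units}
The module $\NS^1$ has rank $h$, and $u_\chi=h$ if and only if $\chi$ is non-trivial on $\cG_v$ for every $v\mid p$. Consequently,
\[
\rank_{\Z_p}\UN^h_F=\#\{\chi\in\widehat\cG_F:\chi(\cG_v)\neq1\text{ for all }v\mid p\}.
\]
For $1\leq r\leq h$ and all $n$, the kernel of $\pi^r_n$ has rank at least $\binom{h-1}{r-1}p^{(d-2)n}$, and $f_r$ has degree exactly $d-2$.
\end{thm}

\begin{proof}
A prime $\fp\mid p$ of $E$ is infinitely ramified in the cyclotomic $\Z_p$-extension. It is finitely decomposed in the $\Z_p$-extension unramified outside $\bar\fp$, because a generator of a power of $\fp$ is not a root of unity. So its decomposition group in $\widetilde E$ has rank two. For each $v\mid p$, the reciprocity map from the pro-$p$ completion of $K_v^\times=\Q_p^\times$ onto $\cG_v$ is therefore an isomorphism, and $\cG_v\cong\Z_p^2$.

Let $F$ be the field cut out by $\chi$. Suppose first that $\chi$ is non-trivial on every $\cG_v$; such characters exist, by counting. The space $\Q_p\otimes H^2(\cO_{F,S},\Z_p(1))$ embeds in $\bigoplus_{w\mid p}\Q_p$, so it does not contain $\chi$. By Nakayama's lemma $\psi$ is surjective at $\fp_\chi$, and so $X_{\fp_\chi}$ is free. Its rank is the multiplicity of $\chi$ in the $S$-units, which is $h$ by Dirichlet's theorem. Thus $u_\chi=h$, and $\NS^1$ has rank $h$.

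Now suppose that $\chi(\cG_v)=1$ for some $v\mid p$, and let $x\in\UN^1_F$. At every $w\mid p$, the element $x$ is a local norm from all layers. By the first paragraph and the functoriality of reciprocity maps, $N_{F_w|\Q_p}(x)=1$. Hence $x\in\Z_p\otimes\cO_F^\times$. If $w\mid v$, then $F_w=\Q_p$, and so $\log_w(x)=0$.

For $\chi=1$, the multiplicity of $\chi$ in the units is $h-1$, so $u_\chi<h$. For $\chi\neq1$ it is $h$. Brumer's theorem \cite{Br} says that $p$-adic logarithms of algebraic numbers that are linearly independent over $\Q$ are so over $\overline\Q$. Hence $\log_w$ is injective on $\overline\Q\otimes\cO_F^\times$, and is in particular non-zero on the $\chi$-part of the units. Again $u_\chi<h$.

The formula for $\UN^h_F$ now follows from \eqref{rankformula}. At least $p^{(d-2)n}$ characters of $\cG_n$ are trivial on a given $\cG_v$. Each lowers the sum \eqref{rankformula} by at least $\binom hr-\binom{h-1}r=\binom{h-1}{r-1}$. Since $(\NS^r)_{\Gamma^n}$ has rank at least $\binom hrp^{dn}$, the remaining claims follow.
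\end{proof}

\subsection{Representations of a free product}

Let $E=\Q(i)$. By Chebotarev's theorem there is a prime $\ell\equiv1\pmod{4p}$, say $\ell=\lambda\bar\lambda$ in $E$, such that $\Frob_\lambda$ projects to a generator of both eigenspaces of complex conjugation on $\Gal(\widetilde E|E)$. Then $\Frob_\lambda$ and $\Frob_{\bar\lambda}$ form a basis of this group, and $\ell\not\equiv1\pmod{p^2}$. Let $S=\{\infty,2,p,\ell\}$, and let $L$ be the subfield of $\Q(\mu_\ell)$ of degree $p$.

Let $\fG$ be the Galois group of the maximal pro-$p$ extension of $E$ unramified outside $S$. The group of this extension over $\Q$ is $\fG\rtimes\langle c\rangle$, where $c$ is a complex conjugation. Let
\[
D=\langle\varphi,\tau\mid\varphi\tau\varphi^{-1}=\tau^\ell\rangle
\]
be the Galois group of the maximal pro-$p$ extension of $E_\lambda=\Q_\ell$, with $\varphi$ chosen to act trivially on $L$. Let $\bar D=\langle\bar\varphi,\bar\tau\rangle$ be the corresponding group at $\bar\lambda$, mapped to $\fG$ by the $c$-conjugate of $D\to\fG$.

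The following is a case of a theorem of Movahhedi and Nguyen Quang Do \cite{MN}. We include the short proof.

\begin{lem}\label{freeproduct}
The group $\fG$ is the free pro-$p$ product $D*\bar D$.
\end{lem}

\begin{proof}
By class field theory $\fG^{\mathrm{ab}}\cong\Z_p^2\times(\Z/p)^2$, with torsion subgroup generated by $\tau$ and $\bar\tau$. So $D*\bar D\to\fG$ is surjective, and hence bijective, on abelianisations. For both groups $H^2(-,\mathbb F_p)$ has dimension two; for $\fG$ this follows from the Euler characteristic formula. In both cases it therefore equals its natural subspace $\Hom((-)^{\mathrm{ab}}[p],\mathbb F_p)$. Our map is thus bijective on $H^1$ and $H^2$, and is an isomorphism by \cite[(1.6.15)]{NSW}.
\end{proof}

We use this for $K=E$ and for $K=\Q$, with $\TT=\bL\otimes T$ a representation of $\fG$ or of $\fG\rtimes\langle c\rangle$ respectively. The cohomology of $\cO_{E,S}$ with such coefficients is that of $\fG$ \cite[(10.4.8)]{NSW}, and $H^2$ of a free product is the direct sum of the groups $H^2$ of its factors \cite[\S4.1]{NSW}. Hence
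\begin{equation}\label{h2}
H^2(\cO_{E,S},\TT)=H^2(D,\TT)\oplus H^2(\bar D,\TT),\qquad H^2(\cO_{\Q,S},\TT)=H^2(D,\TT).
\end{equation}
By local duality, $H^2(D,\TT)=\TT/\big((\tau-1)\TT+(\varphi-\ell)\TT\big)$, and likewise for $\bar D$.

We shall take $\Sigma=\{w\}$. There is then an exact sequence
\[
H^1(\cO_{K,S},\TT)\to\TT/(\Frob_w-1)\TT\to\HIw\to H^2(\cO_{K,S},\TT)\to0,
\]
whose first map evaluates cocycles at $\Frob_w$. For a fixed cocycle $z$, put
\[
C(g)=\TT/\big((g-1)\TT+\bL z(g)\big).
\]
The kernel of $\HIw\to H^2(\cO_{K,S},\TT)$ is a quotient of $C(\Frob_w)$.

For a fixed ideal $\mathfrak a$, finiteness of $C(g)/\mathfrak aC(g)$ is an open condition on $g$. Indeed, let $\mathfrak M$ be the radical of $\bL$. By Nakayama's lemma, whether $\mathfrak M^m$ kills this module depends only on $z(g)$ and the action of $g$ modulo $\mathfrak M^{m+1}$. So if the module is finite for one $g$, then by Chebotarev's theorem it is finite for $g=\Frob_w$ with a suitable $w\notin S$.

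\begin{thm}\label{exception}
Let $K=\Q$ and let $L_\infty$ be the cyclotomic $\Z_p$-extension of $L$. For every $h\geq1$ there is a pair $(T,\Sigma)$ of basic rank $h$, satisfying all hypotheses of \cite{BD}, such that for $1\leq r\leq h$
\[
\NS^r\text{ is $\bL$-free}\quad\Longleftrightarrow\quad\pi^r_\Q\text{ is bijective}\quad\Longleftrightarrow\quad p\mid r.
\]
For $p\mid r$ one has $\UN^r_n\neq\bid^r_{\cR[\cG_n]}\UN^1_n$ for all $n$.
\end{thm}

\begin{proof}
Let $\gamma$ and $\sigma$ be the images of $\varphi^{-1}$ and $\tau^{-1}$ in $\cG$. They generate $\Gamma$ and $G$. Let $\cR$ contain a primitive $p$-th root of unity $\zeta$ and an element $\alpha$ with $\alpha^p=p$, and put $a_j=1+j\alpha$ for $0\leq j<p$. On $T_0=\bigoplus_j\cR e_j$ define
\[
\tau e_j=\zeta^{-j}e_j,\qquad\varphi e_j=\ell a_j^{-1}e_j.
\]
Let $c$ fix $e_1,\dots,e_{p-1}$ and send $e=\sum_je_j$ to $-e$. Let $\bar D$ act by the $c$-conjugate of the action of $D$. Both groups act trivially modulo the maximal ideal of $\cR$. By Lemma \ref{freeproduct} we obtain a representation of $\fG\rtimes\langle c\rangle$. Its basic rank is the rank of the $(-1)$-eigenspace of $c$, which is one.

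In the same way, using affine transformations of $\TT=\bL\otimes T_0$, we obtain a cocycle $z$ with $z|_D=0$ and $z(c)=e$. Since $(c-1)\TT\subseteq\bL e$, the module $C(c\varphi)$ is the cokernel of the diagonal map $\bL\to\bigoplus_j\bL/(\ell\gamma-a_j)$. It is finite because the $a_j$ are distinct. We choose $w$ with $C(\Frob_w)$ finite. By \eqref{h2}, the module $\HIw$ then surjects with finite kernel onto
\[
\bigoplus_j\bL/\mathfrak q_j,\qquad\mathfrak q_j=(\sigma-\zeta^j,\gamma-a_j).
\]
In particular the weak Leopoldt conjecture holds. Proposition \ref{top} gives $\NS^1(T_0)\cong I^{-1}$ with $I=\bigcap_j\mathfrak q_j$. This ideal is divisorial, since no $\mathfrak q_j$ contains $p$.

We claim that $I$ has order $p$ in $\Cl(\bL)$. Embed $\cR[G]$ in $\cR^p$ by $\sigma\mapsto(\zeta^j)_j$. The image contains $p\cR^p$, and the coordinates of any element in it are congruent modulo $\zeta-1$. Put $a=(a_j)_j$. As $a^p\in1+p\cR^p$, the monic polynomial $(\gamma-a)^p$ has coefficients in $\cR[G]$. It generates $I^{(p)}$, as one checks at each height-one prime.

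Suppose that $I=f\bL$. Then $f\notin\fs$, and its specialisation at $\sigma=\zeta^j$ is a unit multiple of $\gamma-a_j$. By Weierstrass preparation over the complete local ring $\cR[G]$, the element $f$ is a unit multiple of $\gamma-b$ with $b\in\cR[G]$, and necessarily $b=a$. But $a_1-a_0=\alpha$ has $p$-adic valuation $1/p$, whereas $\zeta-1$ has valuation $1/(p-1)$. So $a\notin\cR[G]$. This contradiction proves the claim.

Now take $T=T_0^{\oplus h}$. By Proposition \ref{criterion}\,(a), the module $\NS^r$ is a sum of copies of $I^{(-r)}$, so it is free exactly when $p\mid r$. Each $\bL_{\fp_\chi}$ is a discrete valuation ring, so $u_\chi=h$ for all $\chi$. Lemma \ref{layer} then gives the statement about $\pi^r_\Q$.

Finally, let $p\mid r$, so that $\UN^r_n$ is $\cR[\cG_n]$-free. If it were equal to $\bid^r\UN^1_n$, then $\UN^1_n$ would be free of rank $h$ by Lemma \ref{dimone}. Then $\NS^1$ would be generated by $h$ elements and hence free, which it is not.
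\end{proof}

\begin{thm}\label{twovariable}
Let $L_\infty=L\widetilde E$, so that $d=2$. Each of the following occurs for a pair $(T,\Sigma)$ with $\HIw$ torsion.
\begin{enumerate}
\item $K=E$, $h=1$, and $\NS^1$ is not $\Lambda$-free.
\item $K=LE$, $G=1$, $h=p$, and for $1\leq r<p$ the module $\NS^r$ is not free and no $\pi^r_n$ is injective.
\item $K=E$, $h=3$, and $\NS^2$ is $\Lambda$-free while $\NS^1$ is not.
\end{enumerate}
\end{thm}

\begin{proof}
Let $K=E$ and $\cR=\Z_p[\zeta]$. The images $\gamma_1,\gamma_2$ of $\varphi^{-1},\bar\varphi^{-1}$ form a basis of $\Gamma=\Gal(L_\infty|LE)$, and $\tau^{-1},\bar\tau^{-1}$ have the same image $\sigma$, which generates $G$. Put $x=\gamma_1-\ell$ and $y=\gamma_2-\ell$.

For $a,b\in\{0,1\}$, let $T_{ab}=\cR$, with $\varphi,\bar\varphi$ acting trivially and $\tau,\bar\tau$ acting by $\zeta^{-a},\zeta^{-b}$. Let $z$ be the cocycle that vanishes on $D$ and is $g\mapsto(g-1)\cdot1$ on $\bar D$. Then $C(\bar\varphi\varphi)=\bL/(\gamma_1-1,\gamma_2-1)$. So we can choose one place $w$ such that $C(\Frob_w)/p$ is finite for all four characters. The modules $C(\Frob_w)$ then vanish at primes of height at most one. By \eqref{h2}, at all such primes $\HIw(T_{ab})$ agrees with
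\[
\bL/(\sigma-\zeta^a,x)\oplus\bL/(\sigma-\zeta^b,y).
\]
It is thus torsion, and $h=1$ by the Euler characteristic formula.

We apply Proposition \ref{top} together with the following fact. If $\bL/\mathfrak a$ and $\bL/\mathfrak b$ are Cohen--Macaulay of dimension two, then $\bL/(\mathfrak a\cap\mathfrak b)$ is Cohen--Macaulay exactly when $\bL/(\mathfrak a+\mathfrak b)$ has positive depth. This follows from the exact sequence
\[
0\to\bL/(\mathfrak a\cap\mathfrak b)\to\bL/\mathfrak a\oplus\bL/\mathfrak b\to\bL/(\mathfrak a+\mathfrak b)\to0.
\]

For $T_{01}$ we have $I=(\sigma-1,x)\cap(\sigma-\zeta,y)$, and the quotient by the sum of these two ideals is $\mathbb F_p$. This proves (a). Replacing the base field by $LE$ does not change the $\Lambda$-module $\NS^1$. So (b) follows from (a) and Theorem \ref{rigidity}\,(b),\,(d).

For (c), take $T=T_{01}\oplus T_{10}\oplus T_{00}$. Then $\NS^1$ is not $\Lambda$-free. The module $\NS^2(T)$ is the direct sum of the modules $\NS^2$ of the three sums of two summands, and each of these is of top rank. For $T_{01}\oplus T_{10}$ we have $I=((\sigma-1)(\sigma-\zeta),xy)$, and $\bL/I$ is free over $\Lambda/(xy)$, hence Cohen--Macaulay. For $T_{01}\oplus T_{00}$ we have
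\[
I=(\sigma-1,x^2)\cap((\sigma-1)(\sigma-\zeta),y),
\]
and the quotient by the sum is $\Lambda/(x^2,y)$, which has depth one. The third case is symmetric. So all three modules are $\Lambda$-free.
\end{proof}

\begin{rk}
Suppose that $p$ divides $|G|$, that $d\geq2$ and that $1<r<h$. Theorem \ref{rigidity} decides freeness over $\bL$. For freeness over $\Lambda$ we have only the criterion given by \eqref{transpose}, namely that $Z_r$ has projective dimension at most two over $\Lambda$. Theorem \ref{twovariable}\,(c) shows that this is not equivalent to the same condition in rank one.
\end{rk}

\appendix
\section{Appendix: growth of homology}

We prove the estimate used in Theorems \ref{structure} and \ref{nonabelian}. Its core is a bound for Koszul homology of Frobenius powers, of a kind known in commutative algebra (compare \cite{Se}).

\begin{lem}\label{growth}
Let $\Gamma$ be a uniform pro-$p$ group of dimension $d$, put $\Gamma^n=\Gamma^{p^n}$, and let $M$ be a finitely generated $\cR[[\Gamma]]$-module. Let $i\geq0$.
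\begin{enumerate}
\item $H_i(\Gamma^n,M)$ is generated over $\cR$ by $O(p^{(d-i)n})$ elements.
\item If $\Gamma$ is abelian, the torsion submodule of $H_i(\Gamma^n,M)$ has length $O(p^{(d-i)n})$.
\end{enumerate}
\end{lem}

\begin{proof}
The homology vanishes for $i>d$, so let $i\leq d$. Let $\varpi$ be a uniformiser of $\cR$, let $\kappa$ be the residue field, and put $q=p^n$.

Suppose first that $\varpi M=0$. The graded ring of $\kappa[[\Gamma]]$ for the powers of its maximal ideal is $B=\kappa[t_1,\dots,t_d]$ \cite[Thm.~7.24]{DDMS}. The graded ring of $\kappa[\Gamma/\Gamma^n]$ is a quotient of $B/(t_1^q,\dots,t_d^q)$ of the same dimension, hence equal to it. Put $Y=\operatorname{gr}M$ and lift a graded free resolution of $Y$ to a filtered free resolution of $M$. Passing to an associated graded complex cannot lower the dimension of homology. So, in terms of Koszul homology,
\[
\dim_\kappa H_i(\Gamma^n,M)\leq\dim_\kappa H_i(t_1^q,\dots,t_d^q;Y).
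\]

To bound the right side we may enlarge $\kappa$ to an infinite field. Since $q$ is a power of $p$, we may also make any linear change of the $t_j$. We choose them so that $t_j$ avoids all associated primes of $Y/(t_1,\dots,t_{j-1})Y$ other than $(t_1,\dots,t_d)$. Put $e=d-i$ and $Y_j=H_j(t_1,\dots,t_e;Y)$. By our choice, $Y_j$ has finite length for $j\geq1$.

The exact triangles $K(s)\to K(ss')\to K(s')$ of Koszul complexes, followed by the spectral sequence of a double complex, give
\begin{align*}
\dim H_i(t_1^q,\dots,t_d^q;Y)&\leq q^e\dim H_i(t_1,\dots,t_e,t_{e+1}^q,\dots,t_d^q;Y)\\
&\leq q^e\sum_{j\geq0}\dim H_{i-j}(t_{e+1}^q,\dots,t_d^q;Y_j).
\end{align*}
A term with $j\geq1$ is at most $2^i\dim Y_j$. The term with $j=0$ is a top Koszul homology group, so it lies in the largest submodule of $Y_0$ of finite length. The sum is therefore bounded independently of $q$. This proves the lemma when $\varpi M=0$.

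In general, let $M'$ be the $\cR$-torsion submodule of $M$ and put $M''=M/M'$. By d\'evissage, $H_i(\Gamma^n,M')$ has length $O(q^{d-i})$, so it suffices to treat $M''$. Multiplication by $\varpi$ gives maps
\[
H_i(\Gamma^n,M'')/\varpi\hookrightarrow H_i(\Gamma^n,M''/\varpi),\qquad
H_{i+1}(\Gamma^n,M''/\varpi)\twoheadrightarrow H_i(\Gamma^n,M'')[\varpi].
\]
The first proves (a). The second shows that the torsion submodule of $H_i(\Gamma^n,M'')$ is generated by $O(q^{d-i-1})$ elements.

Now $H_i(\Gamma^n,M'')$ embeds in $V_{\Gamma^n}$, where $V$ is an $i$-th syzygy of $M''$. For abelian $\Gamma$ and any finitely generated module $V$, Cuoco and Monsky \cite[Thm.~2.8]{CM} show that the torsion submodule of $V_{\Gamma^n}$ is killed by $p^{dn+c}$, with $c$ independent of $n$. So the torsion submodule of $H_i(\Gamma^n,M'')$ has length $O(nq^{d-i-1})$, which proves (b).
\end{proof}

\end{document}
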